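\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{es}{Example}
\theoremstyle{remark}
\newtheorem{oss}{Remark}

\DeclareMathOperator{\lt}{in_\prec}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cf}{\mathcal{C}_f}

\title{Knutson ideals without Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial $f$ with squarefree leading term gives rise to a family of ideals, its Knutson ideals, whose initial ideals are squarefree. This was proved by Knutson using Frobenius splittings, and Seccia carried it over to every field by base change and reduction modulo $p$. We give a short direct proof, the same for all fields, which uses none of these tools. It shows that one explicit linear bijection of the polynomial ring maps every Knutson ideal of $f$ onto its initial ideal. We then reprove that determinantal ideals of Hankel matrices are Knutson ideals, without using their primality or their heights.
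\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is an arbitrary field, $S=\K[x_1,\ldots,x_n]$, and $\prec$ is a term order on $S$. The following family of ideals was studied by Knutson \cite{Kn} and named by Conca and Varbaro \cite{CV}.

\begin{defn}[\textbf{Knutson ideals}]
Suppose that $f\in S$ has squarefree leading term. We write $\Cf$ for the smallest family of ideals such that:
\begin{enumerate}
\item[1.] $(f)$ belongs to $\Cf$;
\item[2.] $I:J$ belongs to $\Cf$ whenever $I\in\Cf$ and $J$ is any ideal of $S$;
\item[3.] $I+J$ and $I\cap J$ belong to $\Cf$ whenever $I,J\in\Cf$.
\end{enumerate}
An ideal lying in some $\Cf$ is a \emph{Knutson ideal}.
\end{defn}

Over $\mathbb{F}_p$, Knutson showed that these ideals have squarefree initial ideals \cite[Theorem 4]{Kn}. His argument is that they are compatible with a Frobenius splitting, that compatibility survives Gr\"obner degeneration, and that the ideals compatible with the limit splitting are the squarefree monomial ideals. Seccia \cite[Main Theorem 1]{Se} obtained the result over every field. She passes to the algebraic closure in characteristic $p$, and in characteristic $0$ she shows that initial ideals, intersections and colons commute with reduction modulo large primes. The shortest account we know of the positive characteristic step is that of Koley and Varbaro \cite[Section 3]{KV}, whose results in characteristic $0$ also rest on reduction modulo $p$.

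In Section 2 we replace all of these steps by one argument over $\K$. Expand $\lt(f)/f$ as a geometric series, and put
\[
T(g)=\text{the polynomial part of }\ \frac{\lt(f)}{f}\,g \qquad (g\in S).
\]
We prove Seccia's theorem in the following stronger form.

\begin{mthm}\label{main1}
Let $\K$ be any field and let $f\in S$ have squarefree leading term. Then $T\colon S\to S$ is a $\K$-linear bijection, and for every $I\in\Cf$ the ideal $\lt(I)$ is squarefree and equal to $T(I)$. In particular, $I$ is radical.
\end{mthm}

A linear bijection respects sums and intersections, and $T$ visibly maps $(f)$ onto $(\lt(f))$. So only colon ideals need an argument (Proposition \ref{colon}). Its only outside input is the representation of a term order by weights. The finiteness of $\Cf$ and the rule for Gr\"obner bases of sums then follow at once, for homogeneous and inhomogeneous ideals alike (Corollary \ref{sums}).

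Expanding $1/f$ at a vertex of its Newton polytope is a classical device \cite[Chapter 6]{GKZ}, and it is used together with the Cartier operator in \cite{BV}. The last step of our proof is the usual argument that a factorial domain is completely integrally closed. We have not found the map $T$, or the equality $T(I)=\lt(I)$, in the literature on Knutson ideals.

In Section 3 we turn to the second main result of \cite{Se}.

\begin{mthm}\label{main2}
If $H$ is a generic $r\times s$ Hankel matrix and $1\le t\le\min(r,s)$, then the ideal $I_t(H)$ of its $t$-minors is a Knutson ideal.
\end{mthm}

The polynomial $f$ and the sequence of ideals in our induction are Seccia's. Her inductive step relies on knowing that these ideals are prime and on the formula for their heights. Ours uses two rank inequalities and a parity count. It also yields the decompositions in \cite[Proposition 3.5]{Se}, which were obtained there by linkage and a computation of multiplicities.

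\section{Knutson ideals in any characteristic}

We scale $f$ so that its leading term is a monomial $m$ with coefficient $1$.

\subsection{The map $T$}
Give the variables positive integer weights for which $m$ has larger degree than every other monomial of $f$; such weights exist by \cite[Proposition 1.11]{St}. In this section degrees refer to these weights, and $\deg 0=-\infty$.

Let $L$ be the ring of formal sums $s=s_d+s_{d-1}+\cdots$, where $d\in\mathbb{Z}$ and $s_i\in\K[x_1^{\pm1},\ldots,x_n^{\pm1}]$ is homogeneous of degree $i$. For $s\neq0$, let $\tp(s)$ be its highest nonzero component and $\deg s$ the degree of that component; set $\tp(0)=0$. We have $\tp(ss')=\tp(s)\tp(s')$, so $L$ is a domain. An element with top component $1$ is inverted by a geometric series. In particular, $L$ contains
\[
u=\frac{m}{f}=\sum_{k\geq0}\Bigl(1-\frac{f}{m}\Bigr)^k,\qquad \tp(u)=1.
\]
A term is \emph{polynomial} if it has no negative exponent. For $g\in S$, define $T(g)$ to be the sum of the polynomial terms of $ug$. This sum is finite because the weights are positive.

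\begin{lem}\label{T}
The map $T\colon S\to S$ is a $\K$-linear bijection. For every nonzero $g\in S$,
\[
\tp(T(g))=\tp(g),\qquad \lt(T(g))=\lt(g),\qquad T(fg)=mg.
\]
\end{lem}

\begin{proof}
Let $\mu\in S$ be a monomial. Every monomial $\nu$ of $T(\mu)-\mu$ satisfies $\nu m^k=\mu\nu_1\cdots\nu_k$ for some $k\geq1$ and some non-leading monomials $\nu_i$ of $f$. Hence $\deg\nu<\deg\mu$ and $\nu\prec\mu$. So $T$ is unitriangular, which gives bijectivity and the first two equalities. The third holds because $uf=m$.
\end{proof}

Call an ideal $I$ \emph{admissible} if $T(I)$ is a squarefree monomial ideal, possibly $0$ or $S$. In this case $\lt(I)=T(I)$ by Lemma \ref{T}. Consequently $I$ is radical, like every ideal with a radical initial ideal.

\subsection{Colon ideals}
Our goal is the following statement.

\begin{prop}\label{colon}
If $I$ is admissible, then $I:J$ is admissible for every ideal $J\subseteq S$.
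\end{prop}

For $\sigma\subseteq\{1,\ldots,n\}$ put $x_\sigma=\prod_{i\in\sigma}x_i$ and $P_\sigma=(x_i: i\notin\sigma)$. The \emph{facets} of a squarefree monomial ideal $M$ are the maximal sets $\sigma$ with $x_\sigma\notin M$. The ideal $M$ is the intersection of the $P_\sigma$ over its facets.

Fix an admissible ideal $I$ and let $M=T(I)$. We will use twice that
\begin{equation}\label{lower}
\parbox{0.8\textwidth}{every nonzero homogeneous $q\in M$ is congruent modulo $I$ to a polynomial of smaller degree,}
\end{equation}
namely to $q-T^{-1}(q)$.

For a facet $\sigma$ of $M$ and $g\in S$, let $\rho_\sigma(g)\in L$ be the sum of those terms of $ug$ in which every $x_i$ with $i\notin\sigma$ has exponent zero. Directly from the definitions,
\begin{equation}\label{test}
T(g)\in P_\sigma\iff \rho_\sigma(g)\text{ has no polynomial term}.
\end{equation}
Since $\rho_\sigma(1)$ has top component $1$, we may define
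\[
\varphi_\sigma\colon S\longrightarrow L,\qquad \varphi_\sigma(g)=\rho_\sigma(g)/\rho_\sigma(1).
\]
Both $\rho_\sigma$ and $\varphi_\sigma$ are linear over $\K[x_i:i\in\sigma]$ and do not raise degrees. Moreover $\tp(\varphi_\sigma(g))=\tp(\rho_\sigma(g))$.

\begin{lem}\label{phi}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $\varphi_\sigma$ vanishes on $I$.
\item Each $\varphi_\sigma$ is a ring homomorphism.
\item If $g\notin I$, then $\tp(\varphi_\sigma(g))$ is a nonzero polynomial for some facet $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $g\in I$. If $\rho_\sigma(g)\ne0$, then $\rho_\sigma(x_\sigma^kg)=x_\sigma^k\rho_\sigma(g)$ has a polynomial term for large $k$. This contradicts (\ref{test}), because $T(x_\sigma^kg)\in M\subseteq P_\sigma$.

(ii) Clearly $\varphi_\sigma(1)=1$. Fix $h\in S$ and set
\[
\beta(g)=\varphi_\sigma(gh)-\varphi_\sigma(g)\varphi_\sigma(h).
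\]
The map $\beta$ is linear over $\K[x_i:i\in\sigma]$, vanishes on $1$ and on $I$, and satisfies $\deg\beta(g)\le\deg g+\deg h$. Suppose $\beta\neq0$, and choose a monomial $\mu$ for which the integer $c=\deg\beta(\mu)-\deg\mu$ is largest. Since $\beta(\mu)\ne0$, the monomial $\mu$ involves a variable outside $\sigma$. As $\sigma$ is a facet, $x_\sigma\mu\in M$. By (\ref{lower}), $x_\sigma\mu$ is congruent modulo $I$ to some $q$ of smaller degree. Then
\[
\deg(x_\sigma\mu)+c=\deg\beta(x_\sigma\mu)=\deg\beta(q)\le\deg q+c,
\]
a contradiction.

(iii) By (i) we may assume that $g$ has the least degree in its class modulo $I$. Then $\tp(g)\notin M$ by (\ref{lower}), so $\tp(g)\notin P_\sigma$ for some facet $\sigma$. Setting the variables outside $\sigma$ to zero in $\tp(g)=\tp(ug)$ leaves a nonzero polynomial, and this polynomial is $\tp(\rho_\sigma(g))$.
\end{proof}

\begin{es}
Let $f=z(xy-z)$, with $m=xyz$, and let $I=(f)$. Here $u=\sum_k(z/xy)^k$. The three maps $\varphi_\sigma$ are the substitutions $z\mapsto0$, $y\mapsto z/x$ and $x\mapsto z/y$.
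\end{es}

\begin{proof}[Proof of Proposition \ref{colon}]
Let $\Sigma$ be the set of facets $\sigma$ of $M$ with $\varphi_\sigma(J)\neq0$. We show that
\[
g\in I:J\iff T(g)\in P_\sigma\ \text{ for all }\sigma\in\Sigma .
\]
Since $T$ is bijective, this says that $T(I:J)=\bigcap_{\sigma\in\Sigma}P_\sigma$, which is a squarefree monomial ideal.

If $gJ\subseteq I$ and $\sigma\in\Sigma$, then $\varphi_\sigma(g)\varphi_\sigma(J)=0$ in the domain $L$. Thus $\rho_\sigma(g)=0$, and $T(g)\in P_\sigma$ by (\ref{test}).

Now suppose that $gh\notin I$ for some $h\in J$. Since $I$ is radical, $g^Nh\notin I$ for all $N\geq1$. There are finitely many facets, so by Lemma \ref{phi} there is a single facet $\sigma$ such that
\[
\tp(\varphi_\sigma(g^Nh))=\tp(\varphi_\sigma(g))^N\,\tp(\varphi_\sigma(h))
\]
is a nonzero polynomial for infinitely many $N$. In particular $\sigma\in\Sigma$ and $\varphi_\sigma(g)\neq0$. Let $e$ and $e'$ be the least exponents of a variable $x_i$ in $\tp(\varphi_\sigma(g))$ and $\tp(\varphi_\sigma(h))$, respectively. Then $Ne+e'\geq0$ for infinitely many $N$, so $e\geq0$. Therefore $\tp(\rho_\sigma(g))$ is a nonzero polynomial, and $T(g)\notin P_\sigma$ by (\ref{test}).
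\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
By Lemma \ref{T}, $T$ maps $(f)$ onto $(m)$, so $(f)$ is admissible. As $T$ is a linear bijection,
\begin{equation}\label{lattice}
T(I+J)=T(I)+T(J),\qquad T(I\cap J)=T(I)\cap T(J).
\end{equation}
Hence sums and intersections of admissible ideals are admissible. Colons are covered by Proposition \ref{colon}. So every ideal in $\Cf$ is admissible.
\end{proof}

\begin{cor}\label{sums}
The family $\Cf$ is finite. For $I,J\in\Cf$ we have
\[
\lt(I+J)=\lt(I)+\lt(J),\qquad \lt(I\cap J)=\lt(I)\cap\lt(J).
\]
In particular, Gr\"obner bases of $I$ and $J$ together form one of $I+J$.
\end{cor}

\begin{proof}
The map $I\mapsto T(I)$ embeds $\Cf$ in the finite set of squarefree monomial ideals, and the equalities are (\ref{lattice}).
\end{proof}

\begin{oss}
Although we did not need it, there is a simple link with Knutson's proof. Take $\K=\mathbb{F}_p$ and $m=x_1\cdots x_n$, and extend the trace map $\Tr$ of \cite{Kn} termwise to $L$. From $m^{p-1}u=u^pf^{p-1}$ we get $\Tr(m^{p-1}ug)=u\Tr(f^{p-1}g)$. Taking polynomial parts shows that $T$ conjugates the splitting $\Tr(f^{p-1}\bullet)$ into the standard splitting $\Tr(m^{p-1}\bullet)$.
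\end{oss}

\section{Determinantal ideals of Hankel matrices}

In this section $\prec$ is the lexicographic order with $x_1\succ\cdots\succ x_n$. For an interval of integers $E=[a,b]\subseteq[1,n]$, let $X_rE$ be the Hankel matrix $(x_{a+i+j-2})$ with $r$ rows and $|E|+1-r$ columns. We quote one fact about these matrices \cite[Corollary 2.2]{C}: \emph{the ideal of $t$-minors of $X_rE$ is the same for all $r$ with $t\le r\le|E|+1-t$.} We denote this ideal by $I_tE$; it is defined when $|E|\geq2t-1$.

Call a set of integers \emph{sparse} if no two of its elements are consecutive. To $I=I_tE$ we attach the monomial ideal
\[
M(I)=(x_F: F\subseteq E\text{ sparse},\ |F|=t).
\]
Its generators are the main diagonals of the maximal minors of $X_tE$, and these diagonals are the leading terms. So $M(I)\subseteq\lt(I)$.

Let $n\geq2$. Following \cite{Se}, we consider the pairs of ideals
\begin{align*}
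\mathcal{A}_t&=\{I_t[1,n],\ I_{t-1}[2,n-1]\} &&(2\le t\le (n+1)/2),\\
\mathcal{B}_t&=\{I_t[1,n-1],\ I_t[2,n]\} &&(1\le t\le n/2),
\end{align*}
listed in the order $\ldots,\mathcal{A}_{t+1},\mathcal{B}_t,\mathcal{A}_t,\ldots,\mathcal{B}_1$. The list begins with $\mathcal{A}_k$ if $n=2k-1$, and with $\mathcal{B}_k$ if $n=2k$. In either case the two ideals of the first pair are each generated by one determinant. Let $f$ be the product of these two determinants. Their leading terms are $x_1x_3\cdots$ and $x_2x_4\cdots$, so $\lt(f)=x_1\cdots x_n$.

\begin{thm}\label{hankel}
Every ideal $I$ in these pairs belongs to $\Cf$ and satisfies $\lt(I)=M(I)$.
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{rank}
If $\{I',J'\}$ is the pair that follows $\{I,J\}$, then
\[
I'J'\subseteq\sqrt{I+J}\qquad\text{and}\qquad M(I)+M(J)\subseteq M(I')\cap M(J').
\]
\end{lem}

\begin{proof}
Removing the first or the last element of a sparse subset of $[a,b]$ leaves a sparse subset of $[a+1,b]$ or $[a,b-1]$, respectively. This gives the second inclusion. For the first, evaluate all matrices at a zero of $I+J$ over $\overline{\K}$. By the Nullstellensatz it suffices to show that $I'$ or $J'$ vanishes there.

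\emph{From $\mathcal{B}_t$ to $\mathcal{A}_t$.} Let $Y=X_t[1,n]$. Deleting its last column, its first column, or both gives $Y_1=X_t[1,n-1]$, $Y_2=X_t[2,n]$ and $Q=X_t[2,n-1]$. The column spaces of $Y_1$ and $Y_2$ span that of $Y$, and both contain that of $Q$. Hence
\[
\rk Y+\rk Q\le\rk Y_1+\rk Y_2\le2t-2,
\]
so $\rk Y<t$ or $\rk Q<t-1$.

\emph{From $\mathcal{A}_{t+1}$ to $\mathcal{B}_t$.} Let $Y=X_{t+1}[1,n]$. Deleting its last row, its first column, or both gives $Y_1=X_t[1,n-1]$, $Y_2=X_{t+1}[2,n]$ and $Q=X_t[2,n-1]$. If the first column of $Y$ is a combination of the others, the same is true in $Y_1$. Hence
\[
\rk Y_1+\rk Y_2\le\rk Y+\rk Q\le2t-1,
\]
so $\rk Y_1<t$ or $\rk Y_2<t$.
\end{proof}

The next lemma is a variant of Gale's evenness condition for cyclic polytopes.

\begin{lem}\label{parity}
If $I$ and $J$ form one of the pairs, in either order, then $M(I):M(J)=M(I)$.
\end{lem}

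\begin{proof}
Write $I=I_tE$ and $J=I_{t'}E'$. In every case $E'$ arises from $E$ by moving each end one step, and $t'=t-1+|E'\setminus E|$. It suffices to show that $x_\sigma\in M(J)$ for every facet $\sigma$ of $M(I)$, since then $M(J)\not\subseteq P_\sigma$.

Let $\alpha(F)$ be the largest size of a sparse subset of $F$. If the maximal runs of consecutive integers in $F$ have lengths $\ell_i$, then $\alpha(F)=\sum_i\lceil\ell_i/2\rceil$. A facet $\sigma$ is maximal subject to $\alpha(\sigma\cap E)<t$. So it contains $[1,n]\setminus E$, it misses some point of $E$, and $\alpha(\sigma\cap E)=t-1$. Every run of $\sigma\cap E$ has even length, for otherwise we could adjoin a neighbouring point of $E$ without changing $\alpha$.

Now pass from $\sigma\cap E$ to $\sigma\cap E'$. Moving an end inwards at most shortens an even run by one, which leaves $\alpha$ unchanged. Moving an end outwards lengthens an even run by one or creates a run of length one, which increases $\alpha$ by one. The two ends do not affect the same run, because $\sigma$ misses a point of $E$. Thus $\alpha(\sigma\cap E')=t-1+|E'\setminus E|=t'$, and $x_\sigma\in M(J)$.
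\end{proof}

\begin{proof}[Proof of Theorem \ref{hankel}]
Each ideal of the first pair is the colon of $(f)$ by the other, and its initial ideal is as stated. Assume the theorem for a pair $\{I,J\}$, let $\{I',J'\}$ be the next pair, and put $C=I+J\in\Cf$. By Main Theorem \ref{main1}, $C$ is radical, so Lemma \ref{rank} gives $I'\subseteq C:J'$. By Corollary \ref{sums} and Lemma \ref{rank}, $\lt(C)=M(I)+M(J)\subseteq M(I')$. Therefore
\begin{align*}
M(I')\subseteq\lt(I')\subseteq\lt(C:J')&\subseteq\lt(C):\lt(J')\\
&\subseteq M(I'):M(J')=M(I'),
\end{align*}
where the last step is Lemma \ref{parity}. So $\lt(I')=M(I')$, and the nested ideals $I'\subseteq C:J'$ have the same initial ideal. Hence $I'=C:J'\in\Cf$. The same argument applies to $J'$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
With $n=r+s-1$ we have $I_t(H)=I_t[1,n]$. If $n=1$, take $f=x_1$. Otherwise take $f$ as above. For $t\geq2$ the ideal $I_t(H)$ occurs in $\mathcal{A}_t$, and $I_1(H)$ is the sum of the two ideals of $\mathcal{B}_1$.
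\end{proof}

\begin{oss}
The equality $\lt(I)=M(I)$ is due to Conca \cite{C}; here it comes out of the induction. The proof also shows that $C\subseteq I'\cap J'$ and $I'J'\subseteq C$. Since $C$ is radical, consecutive pairs satisfy
\[
I+J=I'\cap J'.
\]
These are the equalities of \cite[Proposition 3.5]{Se}.
\end{oss}

\end{document}
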